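\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\dd}{\mathbf d}
\newcommand{\bt}{\mathbf t}
\newcommand{\Is}{\mathtt I}
\newcommand{\II}{\mathtt{II}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
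\numberwithin{equation}{section}

\begin{document}

\title[Complex hyperK\"ahler structures in every rank]{Complex HyperK\"ahler Structures in Every Rank via Pencils of Flat Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every complex simple Lie group $G$ of adjoint type, we construct a mapping class group invariant complex hyperK\"ahler structure on a deformation space of one-parameter families of flat $G$-connections over a closed surface. It has totally geodesic complex bi-K\"ahler, hyperK\"ahler and para-hyperK\"ahler loci, and a global Hamiltonian $\C^*$-action. For $G=\PSL(2,\C)$, it extends the structure of El Emam, Mazzoli, Rungi, Seppi and Tamburelli from one component of their space to all infinitesimally rigid positive minimal immersions, and we prove that rigidity is necessary.

We also show that Donaldson's metric extends to all non-degenerate equivariant minimal surfaces in $\mathbb H^3$, where its number of negative directions is four times the Morse index.
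\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two. The Weil--Petersson metric on the Teichm\"uller space $\T(S)$ is K\"ahler and invariant under the mapping class group. Goldman \cite{Gol} showed that its K\"ahler form is the restriction of a symplectic form $\omega_G$, defined on the smooth part of the character variety $\chi_G=\Hom(\pi_1(S),G)/\!\!/G$ of any semisimple group $G$. This raises the question of which invariant metrics accompany $\omega_G$ on spaces larger than $\T(S)$.

\subsection{Known extensions in rank one}
Three such metrics are attached to three-dimensional geometry:
\begin{enumerate}[leftmargin=2em]
\item the complex bi-K\"ahler metric of Loustau--Sanders \cite{LS} on the quasi-Fuchsian space $\mathcal{QF}(S)$;
\item Donaldson's hyperK\"ahler metric \cite{Don,Tra} on the almost-Fuchsian space $\mathcal{AF}(S)$;
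\item the para-hyperK\"ahler metric of Mazzoli--Seppi--Tamburelli \cite{MST} on the space $\mathcal{MGH}(S)$ of maximal globally hyperbolic Anti-de Sitter manifolds.
\end{enumerate}

El Emam, Mazzoli, Rungi, Seppi and Tamburelli \cite{EMRST} unified them. They consider a space $\mathbb M(S)$ of equivariant positive minimal immersions $\widetilde S\to\PSL(2,\C)$, subject to three conditions: the immersion is infinitesimally rigid, both factors of its holonomy are irreducible, and its conformal factor has a global logarithm. Their main theorem gives a complex hyperK\"ahler structure on one connected component $\mathbb M_0(S)$, which induces the three metrics above on totally geodesic submanifolds.

Their proof continues identities analytically from $\mathcal{AF}(S)$ and $\mathcal{MGH}(S)$. It is therefore confined to that component and to rank one. The natural $\C^*$-action and anti-holomorphic involutions are only defined locally in \cite{EMRST}, since they might not preserve irreducibility.

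\subsection{Main result}
We give a direct construction, which works in every rank. Let $G$ be a connected complex simple Lie group of adjoint type, and set $N=|\chi(S)|\dim G$. Following Kydonakis--Reid--Thomas \cite{KRT}, a \emph{Fock field} on a principal $G$-bundle over $S$ is an adjoint-valued $1$-form $\Phi$ such that $[\Phi\wedge\Phi]=0$ and $\Phi(v)$ is regular nilpotent for every real tangent vector $v\neq0$. (We omit their symmetry condition.) A \emph{pencil} is a family of flat connections
\[
\nabla_\zeta=\zeta^{-1}\Phi+D+\zeta\Psi,\qquad\zeta\in\C^*,
\]
where $D$ is a connection and $\Phi,\Psi$ are Fock fields. We write $\hol_\zeta\in\chi_G$ for the holonomy of $\nabla_\zeta$.

We call $\zeta$ a \emph{good value} if this holonomy is irreducible with trivial centralizer, and we call the pencil \emph{good} if it has a good value. A good pencil is \emph{infinitesimally rigid} if it has no non-trivial infinitesimal deformation that fixes the holonomy at two good values (Definition~\ref{def:rigid}).

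\begin{thm}\label{thm:main}
The infinitesimally rigid pencils define a Hausdorff complex manifold $(\X_G(S),\mathbf i)$ of dimension $2N$. It carries a mapping class group invariant complex hyperK\"ahler structure $(g,\I,\J,\K)$, characterized by
\begin{equation}\label{eq:twistor}
2\,\hol_\zeta^*\omega_G=\omega_\I+\frac1{2\zeta}(\omega_\J+i\omega_\K)-\frac\zeta2(\omega_\J-i\omega_\K)
\end{equation}
wherever $\zeta$ is a good value. There are commuting involutions $\iota,\nu$ and $\nu'=\nu\iota$, the first holomorphic and the others anti-holomorphic, with half-dimensional totally geodesic fixed loci such that:
\begin{enumerate}[leftmargin=2em]
\item $(g,\mathbf i,\I,\mathbf i\I)$ restricts to a complex bi-K\"ahler structure on $\X^\iota$;
\item $(g,\I,\J,\K)$ restricts to a pseudo-hyperK\"ahler structure on $\X^\nu$;
\item $(g,\I,\mathbf i\J,\mathbf i\K)$ restricts to a para-hyperK\"ahler structure on $\X^{\nu'}$.
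\end{enumerate}
The three loci contain $\T(S)$, on which $g$ is a multiple of the Weil--Petersson metric, and $g$ is positive definite on the component of $\X^\nu$ containing $\T(S)$. Moreover, $\C^*$ acts holomorphically on all of $\X_G(S)$, preserving $g$ and $\I$, and the action is Hamiltonian for $\omega_\I$.
\end{thm}

Near $\T(S)$, the holonomy identifies $\X^\iota$ and $\X^\nu$ locally with $\chi_G$, and $\X^{\nu'}$ with the square of the Hitchin component. It identifies their intersection locally with the Hitchin component itself, and the resulting metric is K\"ahler with K\"ahler form $2\omega_G$.

The next result concerns the two hypotheses on the pencils. For $\PSL(n,\C)$, it shows that the domain in Theorem~\ref{thm:main} is optimal.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}[leftmargin=2em]
\item If $G$ has type $A$, $B$, $C$ or $G_2$, then every pencil is good.
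\item For any $G$, the form $\omega_\I$ is defined on the space of infinitesimal deformations of every good pencil. It is non-degenerate if and only if the pencil is infinitesimally rigid.
\end{enumerate}
\end{thm}

\subsection{Minimal immersions}
In rank one, a minimal immersion gives a pencil whose members $\nabla_{\pm1}$ are the right- and left-invariant flat connections of $\PSL(2,\C)$. Of the three conditions defining $\mathbb M(S)$, only rigidity remains.

\begin{thm}\label{thm:rank1}
Let $G=\PSL(2,\C)$. Every equivariant positive minimal immersion $\widetilde S\to G$ defines a good pencil, which is infinitesimally rigid if and only if the Jacobi operator of the immersion is injective. These rigid immersions form an open subset of $\X_G(S)$, invariant under $\C^*$, $\iota$ and $\nu$.

The induced map $\mathbb M(S)\to\X_G(S)$ is a local biholomorphism, and it pulls back $(g,\I,\J,\K)$ to the tensors given by the formulas of \cite{EMRST}. Hence those formulas define a complex hyperK\"ahler structure on every component of $\mathbb M(S)$.
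\end{thm}

Combined with \cite[Theorem 1.1]{EMRST}, this shows that the three items of Theorem~\ref{thm:main} extend the three metrics listed above, with the normalizations of that paper.

The second item can be made more precise. Let $\mathcal H(S)$ be Taubes' moduli space \cite{Tau} of equivariant minimal immersions $\widetilde S\to\mathbb H^3$. Let $\mathcal H^*(S)\supset\mathcal{AF}(S)$ be the open subset where the Jacobi operator is invertible.

\begin{thm}\label{thm:signature}
Donaldson's structure extends to a pseudo-hyperK\"ahler structure on $\mathcal H^*(S)$. At a minimal surface of Morse index $m$, its signature is
\[
\bigl(6|\chi(S)|-4m,\;4m\bigr).
\]
In particular, it is Riemannian exactly on the strictly stable locus. It has no continuous extension to any boundary point of that locus in $\mathcal H(S)$.
\end{thm}

\subsection{Methods and related work}
The pairing of two variations of a pencil is a Laurent polynomial in $\zeta$. Its terms in $\zeta^{\pm2}$ vanish, because the possible values of a Fock field form a Lagrangian submanifold. We place the variations in an elliptic complex, and show that rigidity means exactly that its cohomology is the tensor product of a symplectic vector space with $\C^2$. The complex hyperK\"ahler structure is read off from this product.

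The scheme is that of twistor theory \cite{HKLR,Sim}. Spaces of twistor lines are studied in \cite{JV} and in \cite{BBHR}, where the energy appears as a holomorphic moment map; the gauge-theoretic examples there live on a fixed Riemann surface. Three-term families built from Fock fields, and the $\zeta$-dependent gauge transformations that we use, come from \cite{KRT}, which builds on \cite{FT}. That paper solves the flatness equation near the Fuchsian locus for unitary pencils with a split symmetry. Thomas conjectured a hyperK\"ahler structure near the zero section of the cotangent bundle of the space of higher complex structures \cite[Conjecture 18.1]{Tho}. The locus $\X^\nu$ is a gauge-theoretic counterpart of that structure, although we do not identify it with a cotangent bundle.

On Hitchin components of rank two, indefinite K\"ahler metrics with K\"ahler form $\omega_G$ are constructed in \cite{ES,CTW}. For $\PSL(3,\mathbb R)$, Kim and Wan \cite{KW} obtain positive ones, which are global but depend on choices.

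Two questions are left open. For types $D$, $E$ and $F$, we do not know whether every pencil is good. In rank at least two, we do not determine the images of the three loci in the character varieties; note that the global existence and uniqueness conjecture from \cite{KRT} fails \cite{Cha}.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} contains background and the linear algebra of Fock fields. In Section~\ref{sec:space} we prove Theorem~\ref{thm:sharp}(2) and construct $\X_G(S)$. Sections~\ref{sec:structure}, \ref{sec:minimal} and \ref{sec:signature} prove Theorems~\ref{thm:main}, \ref{thm:rank1} and \ref{thm:signature}, respectively. Theorem~\ref{thm:sharp}(1) is proved in Appendix~\ref{app:good}, which is independent of these sections.

\section{Preliminaries}\label{sec:prel}

\subsection{Complex hyperK\"ahler structures}
A \emph{complex hyperK\"ahler structure} \cite{BS} consists of a holomorphic Riemannian metric $g$ and holomorphic, orthogonal, parallel endomorphisms $\I,\J,\K$ of the holomorphic tangent bundle, with $\I^2=\J^2=\K^2=\I\J\K=-\mathrm{Id}$. We set $\omega_{\mathbb L}=g(\mathbb L\cdot,\cdot)$. Since $\omega_\K=\omega_\I(\J\cdot,\cdot)$, and cyclically, the three forms determine all the tensors. We will use the holomorphic version of a lemma of Hitchin.

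\begin{lem}[{\cite[Lemma 6.8]{Hit87}, \cite[\S5.1]{EMRST}}]\label{lem:hitchin}
If $g,\I,\J,\K$ satisfy all the conditions above except possibly parallelism, and $\omega_\I,\omega_\J,\omega_\K$ are closed, then $\I,\J,\K$ are parallel.
\end{lem}

\subsection{Character varieties}
We fix a positive multiple $\langle\cdot,\cdot\rangle$ of the Killing form of $\fg$, equal to the trace form when $\fg=\mathfrak{sl}_2$. A representation is \emph{good} if it has trivial centralizer and its image lies in no proper parabolic subgroup. Good representations form a Zariski open set, and their classes form an open subset of $\chi_G$ which is a complex manifold of dimension $N$ \cite{Sik}. At such a point, the adjoint-valued de Rham cohomology vanishes in degrees $0$ and $2$. The group $H^1$ is the tangent space, and $\omega_G(u,u')=\int_S\langle u\wedge u'\rangle$ is non-degenerate on it \cite{Gol}.

By \cite[\S6]{Hit92}, we can fix a principal $\mathfrak{sl}_2$-triple $(e,h,f)$, a compact conjugation $c$ with $c(e)=-f$, and a complex-linear involution $s$ commuting with $c$, such that $s(e)=-e$, $s(f)=-f$ and $cs$ is the conjugation of a split real form. We write $X^*=-cX$.

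\subsection{Fock fields}
We recall some facts due to Kostant \cite{Kos}. The regular nilpotent elements form one orbit $\mathcal O$. The centralizer $\fz$ of $X\in\mathcal O$ is abelian, has dimension $\operatorname{rk}\fg$, and lies in the nilradical of a Borel subalgebra. In particular $\fz\subset\fz^\perp=[\fg,X]=T_X\mathcal O$, and all regular elements of $\fz$ have centralizer $\fz$.

Let $\E$ be the adjoint bundle of a principal $G$-bundle $P$ over $S$, and let $\mathcal N_p\subset T_p^*S\otimes\E_p$ be the set of possible values of a Fock field at $p$. A basis of $T_pS$ identifies $\mathcal N_p$ with an open subset of
\[
\{(X,Z):X\in\mathcal O,\ [X,Z]=0\},
\]
which is the conormal bundle of $\mathcal O$. So $\mathcal N_p$ is a complex submanifold, Lagrangian for the pairing $\langle\cdot\wedge\cdot\rangle$.

Given a Fock field $\Phi$, let $\fz\subset\E$ be the common centralizer of the elements $\Phi(v)$. Define subbundles $L^k_\Phi\subset\Lambda^kT^*S\otimes\E$ by
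\[
L^0_\Phi=\fz,\qquad L^1_\Phi=T_\Phi\mathcal N,\qquad L^2_\Phi=\Lambda^2T^*S\otimes\fz^\perp,
\]
and denote their spaces of sections by $\LL^k_\Phi$. The annihilator of $L^k_\Phi$ is $L_\Phi^{2-k}$. Moreover
\begin{equation}\label{eq:L1}
L^1_\Phi=\{a\in T^*S\otimes\fz^\perp:[\Phi\wedge a]=0\}.
\end{equation}
Indeed, the inclusion $\subset$ follows by differentiation. The right-hand side has rank at most $\dim\fg$, because the first component of $a$ lies in $\fz^\perp$ and determines the second one modulo $\fz$.

\begin{lem}\label{lem:fock}
Let $\Phi$ be a Fock field and $D$ a connection.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $[\Phi\wedge L^k_\Phi]=0$ and $[\Phi\wedge(\Lambda^kT^*S\otimes\E)]\subset L^{k+1}_\Phi$.
\item For every real covector $\kappa\ne0$, the maps $\kappa\wedge$ give an exact sequence $0\to L^0_\Phi\to L^1_\Phi\to L^2_\Phi\to0$.
\item $d_D\Phi\in\LL^2_\Phi$. If $d_D\Phi=0$, then $d_D\LL^k_\Phi\subset\LL^{k+1}_\Phi$.
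\end{enumerate}
\end{lem}

\begin{proof}
(a) The first assertion follows from \eqref{eq:L1}, and the second is its transpose.

(b) The maps are well defined by \eqref{eq:L1}, and the first is injective. If $a\in L^1_\Phi$ and $\kappa\wedge a=0$, then $a=\kappa\otimes z$ with $[\Phi(v),z]=0$ for $v\in\ker\kappa$, so $z\in\fz$. Surjectivity follows by counting ranks.

(c) In local coordinates, each $\Phi(\partial_j)$ takes values in $\mathcal O$. Its covariant derivatives are tangent to $\mathcal O$, hence lie in $\fz^\perp$. This gives $d_D\Phi\in\LL^2_\Phi$.

Now suppose $d_D\Phi=0$, and let $z,z'\in\LL^0_\Phi$. Differentiating $[\Phi,z]=0$ gives $[\Phi\wedge Dz]=0$. Choose a local gauge in which $\Phi(\partial_1)$, and hence $\fz$, is constant, and write $D=d+\ad A$. Then $\langle Dz,z'\rangle=\langle dz,z'\rangle+\langle A,[z,z']\rangle=0$. So $Dz\in\LL^1_\Phi$ by \eqref{eq:L1}. Finally, for $a\in\LL^1_\Phi$ we get $\langle d_Da,z\rangle=d\langle a,z\rangle+\langle a\wedge Dz\rangle=0$.
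\end{proof}

\section{Pencils and their deformation space}\label{sec:space}

\subsection{The deformation complex}
Let $\gamma=(\Phi,D,\Psi)$ be a pencil on $P$. Flatness for all $\zeta$ means
\begin{equation}\label{eq:flat}
d_D\Phi=0,\qquad F_D+[\Phi\wedge\Psi]=0,\qquad d_D\Psi=0.
\end{equation}
The holonomy depends holomorphically on $\zeta$. So if $\gamma$ is good, all values outside a discrete subset of $\C^*$ are good.

Write $\Omega^k=\Omega^k(S,\E)$. Let $d_\zeta$ be the exterior derivative of $\nabla_\zeta$, and $H^k_\zeta$ its cohomology. Treating $\zeta$ as a variable, we obtain a differential $\dd$ on $\Omega^\bullet[\zeta,\zeta^{-1}]$. By Lemma~\ref{lem:fock}(a) and (c),
\[
C^\bullet=\zeta^{-1}\LL^\bullet_\Phi\oplus\Omega^\bullet\oplus\zeta\LL^\bullet_\Psi
\qquad\text{and}\qquad
B^\bullet=\zeta^{-1}\LL^\bullet_\Phi\oplus\LL^\bullet_\Psi
\]
are subcomplexes, and by (b) they are elliptic. Explicitly, on $B^\bullet$,
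\begin{equation}\label{eq:dB}
\dd(\zeta^{-1}a+b)=\zeta^{-1}\bigl(d_Da+[\Phi\wedge b]\bigr)+\bigl(d_Db+[\Psi\wedge a]\bigr).
\end{equation}
The cocycles in $C^1$ are the solutions of the linearization of \eqref{eq:flat}. We call $H^1(C)$ the \emph{space of infinitesimal deformations} of $\gamma$. For every $\zeta_0\in\C^*$, evaluation at $\zeta_0$ gives an exact sequence of complexes
\begin{equation}\label{eq:ses}
0\longrightarrow B^\bullet\xrightarrow{\ \zeta-\zeta_0\ }C^\bullet\xrightarrow{\ \ev_{\zeta_0}\ }(\Omega^\bullet,d_{\zeta_0})\longrightarrow0.
\end{equation}

Since $L^1_\Phi$ and $L^1_\Psi$ are isotropic, we can write
\begin{align}
\int_S\langle v\wedge v'\rangle&=\omega(\zeta)(v,v')=(\zeta^{-1}\omega_-+\omega_0+\zeta\omega_+)(v,v')&&(v,v'\in C^1),\label{eq:omega}\\
\int_S\langle x\wedge x'\rangle&=\zeta^{-1}\epsilon(x,x')&&(x,x'\in B^1),\notag
\end{align}
for skew forms $\omega_-,\omega_0,\omega_+,\epsilon$ that do not depend on $\zeta$. They descend to cohomology by Stokes' theorem. We put $\omega_\I=2\omega_0$. For $x,y,x',y'\in B^1$ we have
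\begin{equation}\label{eq:expand}
\omega(\zeta)(x+\zeta y,x'+\zeta y')=\zeta^{-1}\epsilon(x,x')+\epsilon(x,y')+\epsilon(y,x')+\zeta\epsilon(y,y').
\end{equation}

We also define
\[
\mathcal A(\gamma)=2i\int_S\langle\Phi\wedge\Psi\rangle,\qquad\xi=i(\zeta^{-1}\Phi-\zeta\Psi)\in C^1.
\]
The element $\xi$ is a cocycle, being the derivative at $t=0$ of the pencils $(e^{it}\Phi,D,e^{-it}\Psi)$. For $v=\zeta^{-1}\dot\Phi+\dot D+\zeta\dot\Psi$,
\begin{equation}\label{eq:moment}
d\mathcal A(v)=2i\int_S\langle\dot\Phi\wedge\Psi\rangle+\langle\Phi\wedge\dot\Psi\rangle=\omega_\I(\xi,v).
\end{equation}
In particular, $d\mathcal A$ vanishes on coboundaries.

\subsection{Infinitesimal rigidity}
The following proposition contains Theorem~\ref{thm:sharp}(2).

\begin{prop}\label{prop:rigid}
For a good pencil, the following are equivalent.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $H^1(C)\to H^1_{\zeta_1}\oplus H^1_{\zeta_2}$ is injective for some good values $\zeta_1\neq\zeta_2$.
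\item $H^1(B)\to H^1_{\zeta_0}$ is injective for some good value $\zeta_0$.
\item The map $B^\bullet\oplus B^\bullet\to C^\bullet$, $(x,y)\mapsto x+\zeta y$, is a quasi-isomorphism.
\item $\ev_{\zeta_0}\colon B^\bullet\to(\Omega^\bullet,d_{\zeta_0})$ is a quasi-isomorphism for every $\zeta_0\in\C^*$.
\item $\omega_0$ is non-degenerate on $H^1(C)$.
\end{enumerate}
In this case $H^0(C)=H^2(C)=0$, the form $\epsilon$ is non-degenerate on $H^1(B)$, and the map in (a) is an isomorphism for all $\zeta_1\ne\zeta_2$.
\end{prop}

\begin{proof}
If $\zeta_1$ is good, then $H^0_{\zeta_1}=0$. By \eqref{eq:ses}, multiplication by $\zeta-\zeta_1$ then identifies $H^1(B)$ with the kernel of $H^1(C)\to H^1_{\zeta_1}$. So (a) and (b) are equivalent.

A cocycle in $B^0$ vanishes at every good value, so $H^0(B)=0$. Next we compute the Euler characteristic of $B^\bullet$. The symbol complex $(L_\Phi^\bullet,\kappa\wedge)$ is a subcomplex of the de Rham symbol complex of $\E$, and the quotient is its transpose up to signs. The index is additive, and transposition exchanges degrees $k$ and $2-k$, so it preserves the index. Hence $L^\bullet_\Phi$ has half the index of the de Rham complex, namely $-N/2$. The same holds for $\Psi$, and therefore
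\[
\dim H^1(B)=N+\dim H^2(B).
\]
Thus, for a good value $\zeta_0$, injectivity on $H^1(B)$ means that $\ev_{\zeta_0}|_B$ is a quasi-isomorphism.

For any $\zeta_0\in\C^*$, consider the exact sequence $0\to B\to B\oplus B\to B\to0$ with maps $x\mapsto(-\zeta_0x,x)$ and $(x,y)\mapsto x+\zeta_0y$. It maps to \eqref{eq:ses} by the identity, the map in (c), and $\ev_{\zeta_0}$. By the five lemma, (c) holds if and only if $\ev_{\zeta_0}|_B$ is a quasi-isomorphism. This proves that (b), (c) and (d) are equivalent.

Assume these conditions. At a good value we have $\epsilon=\zeta_0\,\ev_{\zeta_0}^*\omega_G$, so $\epsilon$ is non-degenerate. Then (e) follows from (c) and \eqref{eq:expand}. The other final assertions follow from (c) and (d).

Conversely, suppose that (b) fails. Choose $\zeta_0$ such that $\pm\zeta_0$ are both good, and a class $x\ne0$ in $H^1(B)$ with $\ev_{\zeta_0}x=0$. For $v\in H^1(C)$, the integral $\int_S\langle x\wedge v\rangle$ is a linear combination of $1$ and $\zeta^{-1}$ that vanishes at $\zeta_0$. It thus equals $\lambda(v)(1-\zeta_0/\zeta)$ for some number $\lambda(v)$, and
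\[
\omega(\zeta)\bigl((\zeta+\zeta_0)x,v\bigr)=\lambda(v)(\zeta-\zeta_0^2/\zeta).
\]
This has no constant term, so $(\zeta+\zeta_0)x$ lies in the kernel of $\omega_0$. This class is non-zero in $H^1(C)$, because $-\zeta_0$ is good. Hence (e) fails.
\end{proof}

\begin{defn}\label{def:rigid}
A pencil is \emph{infinitesimally rigid}, or simply \emph{rigid}, if it is good and satisfies the conditions of Proposition~\ref{prop:rigid}.
\end{defn}

We give the smooth pencils on $P$ the H\"older topology $\mathscr C^{2,1/2}$. Rigidity is then an open condition. Indeed, it says that the mapping cone of $\ev_{\zeta_0}|_B$ is acyclic. This cone is an elliptic complex, so it is acyclic exactly when the sum of its differential and the formal adjoint is invertible. After identifying the nearby bundles $L^k$ by projection, that operator depends continuously on the pencil.

\subsection{The space \texorpdfstring{$\X_G(S)$}{X(S)}}
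There is no group acting on pencils with Lie algebra $C^0$ available to us, so we form the quotient by means of invariants. Set
\[
\bt(\gamma)=\bigl((\hol_\zeta(\gamma))_{\zeta\in\C^*},\ \mathcal A(\gamma)\bigr).
\]
Let $\gamma$ be rigid, choose good values $\zeta_1\ne\zeta_2$, and put $\mathbf h=(\hol_{\zeta_1},\hol_{\zeta_2})$. A \emph{slice} at $\gamma$ is a holomorphic family $\varsigma$ of rigid pencils, parametrized by a neighborhood $V$ of $\mathbf h(\gamma)$ in $\chi_G^2$, with $\mathbf h\circ\varsigma=\mathrm{id}$ and $\varsigma(\mathbf h(\gamma))=\gamma$.

\begin{prop}\label{prop:slice}
There exists a slice $\varsigma$ at $\gamma$ such that $\bt=\bt\circ\varsigma\circ\mathbf h$ in a neighborhood of $\gamma$.
\end{prop}

\begin{proof}
Fix Hermitian metrics on $\E$ and $TS$, and let $\dd^*$ be the formal adjoint of $\dd$ on the complex $C^\bullet$ of $\gamma$. Orthogonal projection to $L^1_\Phi$ gives fiberwise holomorphic coordinates on $\mathcal N$ near $\Phi$, and likewise near $\Psi$. So the triples $(\Phi',D',\Psi')$ of class $\mathscr C^{2,1/2}$ close to $\gamma$, with $\Phi',\Psi'$ Fock fields, are parametrized by the small elements $v$ of the H\"older completion of $C^1$.

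By Lemma~\ref{lem:fock}(c), $d_{D'}\Phi'$ takes values in $L^2_{\Phi'}$, which projects isomorphically onto $L^2_\Phi$. The same holds for $\Psi'$. Hence \eqref{eq:flat} is equivalent to an equation $\mathcal F(v)=0$, where $\mathcal F$ is a first order quasilinear operator. It is holomorphic as a map to the $\mathscr C^{1,1/2}$ completion of $C^2$, and its derivative at $0$ is $\dd$.

Since $H^2(C)=0$, Hodge theory and the implicit function theorem show that $\mathcal F^{-1}(0)$ is a complex Banach manifold near $0$. Its tangent space is the direct sum of the coboundaries and the harmonic representatives of $H^1(C)$. Since $H^0(C)=0$, the operator $\dd^*$ maps the first summand isomorphically onto the $\mathscr C^{1,1/2}$ completion of $C^0$, and it kills the second. The differential of $\mathbf h$ kills the first summand and is an isomorphism on the second. So $(\dd^*,\mathbf h)$ is a biholomorphism from a neighborhood of $0$ in $\mathcal F^{-1}(0)$ onto a product $U\times V$, where $U$ is a ball centered at $0$.

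For small $v$, the system $(\mathcal F,\dd^*)$ is elliptic. By elliptic regularity, a solution $v$ is smooth if and only if $\dd^*v$ is smooth. After shrinking, all these smooth pencils are rigid and have $\zeta_1,\zeta_2$ as good values. Let $\varsigma$ be the family corresponding to $\{0\}\times V$.

A smooth pencil with coordinates $(u,p)$ is joined to $\varsigma(p)$ by the path $t\mapsto(tu,p)$ of smooth rigid pencils. The velocity of this path is smooth, again by ellipticity. It is a cocycle killed by $d\mathbf h$, hence a coboundary by rigidity. So every $\hol_\zeta$ is constant along the path, and so is $\mathcal A$ by \eqref{eq:moment}.
\end{proof}

It follows that the germ of $\bt\circ\varsigma$ at $\mathbf h(\gamma)$ is the same for all slices at $\gamma$.

\begin{defn}
Two rigid pencils are \emph{equivalent} if they have the same germ $\bt\circ\varsigma$ for a common pair of good values. We denote the set of equivalence classes by $\X_G(S)$.
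\end{defn}

The choice of the pair does not matter. If $\mathbf h'$ comes from another pair, then $\mathbf h'\circ\varsigma$ is a local biholomorphism by rigidity, it is determined by $\bt\circ\varsigma$, and $\varsigma\circ(\mathbf h'\circ\varsigma)^{-1}$ is a slice for $\mathbf h'$.

\begin{prop}
$\X_G(S)$ is a Hausdorff complex manifold of dimension $2N$, with tangent space $H^1(C)$ at $[\gamma]$. The mapping class group acts on it holomorphically.
\end{prop}

\begin{proof}
The maps $p\mapsto[\varsigma(p)]$ are injective. By Proposition~\ref{prop:slice}, every pencil $\gamma'$ close to $\gamma$ is equivalent to $\varsigma(\mathbf h(\gamma'))$. So these maps form an atlas with transition functions $\mathbf h'\circ\varsigma$. The differential of $\varsigma$ identifies $T_pV$ with $H^1(C)$ by Proposition~\ref{prop:rigid}.

Two distinct points have a common pair of good values. If $\mathbf h$ does not separate them, choose slices $\varsigma,\varsigma'$ for them over the same connected $V$. If the two charts met, then $\bt\circ\varsigma$ and $\bt\circ\varsigma'$ would agree on an open subset of $V$, hence on $V$, and the points would coincide. So the space is Hausdorff.

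Orientation-preserving diffeomorphisms act by pull-back and take slices to slices. Those isotopic to the identity do not change $\bt$, so they act trivially.
\end{proof}

\section{The complex hyperK\"ahler structure}\label{sec:structure}

\subsection{The tensors}
On a slice, $\omega(\zeta)$ is the pull-back, by a holomorphic map, of a constant $2$-form on the affine space of connections. So $\omega_-,\omega_0,\omega_+$ are holomorphic and closed. At good values we have $\omega(\zeta)=\hol_\zeta^*\omega_G$, and three values determine the three coefficients. Hence these forms are globally defined on $\X_G(S)$, and they are mapping class group invariant.

By Proposition~\ref{prop:rigid}(c), a tangent vector can be written uniquely as $x+\zeta y$ with $x,y\in H^1(B)$. We abbreviate it to $(x,y)$ and define
\begin{equation}\label{eq:IJK}
\begin{gathered}
\I(x,y)=(ix,-iy),\qquad\J(x,y)=(-iy,-ix),\qquad\K(x,y)=(y,-x),\\
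g\bigl((x,y),(x',y')\bigr)=-2i\bigl(\epsilon(x,y')+\epsilon(x',y)\bigr).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:chk}
The tensors \eqref{eq:IJK} form a mapping class group invariant complex hyperK\"ahler structure, which satisfies \eqref{eq:twistor}.
\end{prop}

\begin{proof}
The form $g$ is symmetric and non-degenerate: it is a multiple of the tensor product of $\epsilon$ with the area form of $\C^2$. The three endomorphisms act on $\C^2$ by matrices of determinant one that satisfy the quaternionic relations, so they preserve $g$. Comparing with \eqref{eq:expand}, we find
\begin{equation}\label{eq:forms}
g(\I\cdot,\cdot)=2\omega_0,\qquad g(\J\cdot,\cdot)=2(\omega_--\omega_+),\qquad g(\K\cdot,\cdot)=-2i(\omega_-+\omega_+).
\end{equation}
These forms are holomorphic and invariant, and they determine $g,\I,\J,\K$ algebraically. So those tensors are holomorphic and invariant too. The forms are closed, so Lemma~\ref{lem:hitchin} applies. Solving \eqref{eq:forms} for $\omega_0$ and $\omega_\pm$ gives \eqref{eq:twistor}.
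\end{proof}

\subsection{The \texorpdfstring{$\C^*$}{C*}-action and the involutions}\label{sec:symmetries}
Given a pencil, define new pencils by
\[
(\lambda\cdot\nabla)_\zeta=\nabla_{\zeta/\lambda},\qquad(\iota\nabla)_\zeta=s(\nabla_{-\zeta}),\qquad(\nu\nabla)_\zeta=c(\nabla_{-1/\bar\zeta}),
\]
where $\lambda\in\C^*$, and the last two live on the bundles obtained from $P$ through $s$ and $c$. Each operation induces a linear or antilinear isomorphism of the complexes $C^\bullet$, so it preserves rigidity. It transforms $\bt$ by a rule depending only on $\bt$, and it takes slices to slices after reparametrization. We obtain a holomorphic action of $\C^*$ on $\X_G(S)$, a holomorphic involution $\iota$, and an anti-holomorphic involution $\nu$ commuting with $\iota$. From \eqref{eq:omega},
\[
\lambda^*\omega(\zeta)=\omega(\zeta/\lambda),\qquad\iota^*\omega(\zeta)=\omega(-\zeta),\qquad\nu^*\omega(\zeta)=\overline{\omega(-1/\bar\zeta)}.
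\]

The $\C^*$-action preserves $\omega_\I$ and the kernels of $\omega_\pm$, which are the eigenspaces of $\I$. So it preserves $\I$ and $g$. By \eqref{eq:moment}, it is Hamiltonian with Hamiltonian function $\mathcal A$.

\begin{prop}\label{prop:loci}
The fixed loci of $\iota$, $\nu$ and $\nu'=\nu\iota$ are half-dimensional and totally geodesic, and they carry the structures listed in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
By \eqref{eq:forms}, $\iota$ preserves $\omega_\I$ and changes the signs of $\omega_\J$ and $\omega_\K$, while $\nu$ conjugates all three forms. Therefore:
\begin{itemize}[leftmargin=2em]
\item $\iota^*g=g$, and $d\iota$ commutes with $\mathbf i,\I$ and anticommutes with $\J$;
\item $\nu^*g=\bar g$, and $d\nu$ commutes with $\I,\J,\K$ and anticommutes with $\mathbf i$;
\item $\nu'^*g=\bar g$, and $d\nu'$ commutes with $\I,\mathbf i\J,\mathbf i\K$ and anticommutes with $\mathbf i$.
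\end{itemize}
Each involution is an isometry of $\operatorname{Re}g$, whose Levi-Civita connection is that of $g$. So its fixed locus is a totally geodesic submanifold, with non-degenerate induced metric. It is half-dimensional, because $\J$ or $\mathbf i$ exchanges the two eigenspaces of the differential. The commuting endomorphisms restrict to parallel tensors on it, and $g$ is real on $\X^\nu$ and $\X^{\nu'}$.

The algebraic relations of the three structures follow from the quaternionic ones. In particular, the two eigenspaces of each of $\mathbf i\I$, $\mathbf i\J$, $\mathbf i\K$ are isotropic, so they have equal dimension.
\end{proof}

Where $\pm1$ are good values, $(\hol_1,\hol_{-1})$ is a local biholomorphism. It conjugates $\iota,\nu,\nu'$ to the maps sending $(\rho,\rho')$ to $(s\rho',s\rho)$, $(c\rho',c\rho)$ and $(cs\rho,cs\rho')$. This gives the local descriptions stated after Theorem~\ref{thm:main}.

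\subsection{Transverse and unitary pencils}
We call a pencil \emph{transverse} if $T^*S\otimes\E=L^1_\Phi\oplus L^1_\Psi$. In that case, for $\phi\in\Omega^0$ we decompose $D\phi=p+p'$ accordingly, and set
\begin{equation}\label{eq:jacobi}
\mathscr J\phi=d_Dp+[\Phi\wedge[\Psi,\phi]]=-d_Dp'-[\Psi\wedge[\Phi,\phi]].
\end{equation}
The two expressions agree by \eqref{eq:flat}.

\begin{lem}\label{lem:jacobi}
For a good transverse pencil, $\ker\mathscr J\supset\LL^0_\Phi+\LL^0_\Psi$, with equality if and only if the pencil is rigid.
\end{lem}

\begin{proof}
Let $\zeta_0$ be a good value. By transversality, there is a unique element of $B^1$ whose value at $\zeta_0$ is $d_{\zeta_0}\phi$, namely
\[
x_\phi=\zeta^{-1}\bigl(\zeta_0p+[\Phi,\phi]\bigr)+p'+\zeta_0[\Psi,\phi].
\]
Using \eqref{eq:dB} and $[\Phi\wedge p]=[\Psi\wedge p']=0$, we get $\dd x_\phi=(\zeta_0/\zeta-1)\mathscr J\phi$. Since $d_{\zeta_0}$ is injective on $\Omega^0$, the element $x_\phi$ is a coboundary exactly when $\phi\in\ev_{\zeta_0}(B^0)=\LL^0_\Phi+\LL^0_\Psi$. Hence the kernel of $H^1(B)\to H^1_{\zeta_0}$ is isomorphic to $\ker\mathscr J/(\LL^0_\Phi+\LL^0_\Psi)$.
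\end{proof}

We call a pencil \emph{unitary} if $P$ has a reduction to the compact real form that is preserved by $D$ and for which $\Psi=\Phi^*$. A rigid unitary pencil is fixed by $\nu$, and $d\nu$ sends $v(\zeta)$ to $-v(-1/\bar\zeta)^*$. Define an antilinear map on $H^1(B)$ by
\[
j(\zeta^{-1}a+b)=-\zeta^{-1}b^*+a^*,\qquad\text{so that } j^2=-1.
\]
The tangent vectors to $\X^\nu$ are then the vectors $x+\zeta jx$. By \eqref{eq:IJK}, their squared length is $\mathsf h(x,x)$, where $\mathsf h(x,x')=-4i\epsilon(x,jx')$. Since $\epsilon(x,jx)=\int_S\langle a\wedge a^*\rangle-\langle b\wedge b^*\rangle$, we obtain
\begin{equation}\label{eq:h}
\mathsf h(x,x)=8\bigl(\|a^{0,1}\|^2-\|a^{1,0}\|^2+\|b^{1,0}\|^2-\|b^{0,1}\|^2\bigr).
\end{equation}
Here we use any complex structure compatible with the orientation, and $\|u\,dz\|^2=\|u\,d\bar z\|^2=\int_S\langle u,u^*\rangle\frac i2dz\wedge d\bar z$. In particular, $\mathsf h$ is a Hermitian form.

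\subsection{The Fuchsian locus}
Write a hyperbolic metric on $S$ locally as $4|\theta|^2$, with $\theta$ of type $(1,0)$. Let $P$ be induced from the unit tangent bundle by $t\mapsto\exp(ith/2)$, and let $D$ be the Levi-Civita connection. Then $\Phi=\theta e$ and $\Psi=\bar\theta f$ are globally defined, and \eqref{eq:flat} reduces to the structure equations of the metric. We call this a \emph{Fuchsian pencil}. It is unitary and isomorphic to its image under $\iota$. Its holonomy at $\zeta=1$ is the Fuchsian representation composed with the principal embedding, which is good.

\begin{prop}\label{prop:fuchsian}
Fuchsian pencils are rigid, and $\mathsf h$ is positive definite at each of them.
\end{prop}

\begin{proof}
Write $\fz_\Phi=L^0_\Phi$ and $\fz_\Psi=L^0_\Psi$. These are the $D$-parallel bundles of highest and lowest weight vectors. By \eqref{eq:L1},
\[
L^1_\Phi=(\Lambda^{1,0}\otimes\fz_\Phi^\perp)\oplus(\Lambda^{0,1}\otimes\fz_\Phi),\qquad
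L^1_\Psi=(\Lambda^{1,0}\otimes\fz_\Psi)\oplus(\Lambda^{0,1}\otimes\fz_\Psi^\perp),
\]
so the pencil is transverse. The parallel subbundle $\mathfrak m=\fz_\Phi^\perp\cap\fz_\Psi^\perp$ is a complement of $\fz_\Phi\oplus\fz_\Psi$. For a section $\phi$ of $\mathfrak m$ we have $p=D^{1,0}\phi$, and integration by parts gives
\[
\frac i2\int_S\langle\mathscr J\phi,\phi^*\rangle=\|D^{1,0}\phi\|^2+\|[\Psi,\phi]\|^2.
\]
If $\mathscr J\phi=0$, then $\phi$ takes values in $\fz_\Psi\cap\mathfrak m=0$. So the pencil is rigid by Lemma~\ref{lem:jacobi}.

Let $m_1,\dots,m_r$ be the exponents of $\fg$, so that $\sum(2m_l+1)=\dim G$, and let $\mathcal K$ be the canonical bundle. Then $\fz_\Phi\cong\bigoplus\mathcal K^{-m_l}$. By Riemann--Roch, the harmonic $(0,1)$-forms with values in $\fz_\Phi$ form a space of dimension $N/2$. If $\mu,\mu'$ are two such forms, then $x=\zeta^{-1}\mu+\mu'^*$ is a cocycle in $B^1$ by \eqref{eq:dB}, and $\mathsf h(x,x)=8(\|\mu\|^2+\|\mu'\|^2)$. Since $\dim H^1(B)=N$, these classes fill $H^1(B)$.
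\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:chk} and \ref{prop:loci} and Section~\ref{sec:symmetries}, only the assertions on $\T(S)$ remain. Fuchsian pencils define a continuous map from $\T(S)$ to the intersection of the three loci, which is injective because $\hol_1$ is injective on it. The metric on $\X^\nu$ is non-degenerate, and it is positive along $\T(S)$ by Proposition~\ref{prop:fuchsian}. So it is positive on that whole component.

At a Fuchsian pencil, the principal embedding includes the complexes $B^\bullet,C^\bullet$ of $\PSL(2,\C)$ in those of $G$, and it multiplies $\epsilon$ by a positive constant. So the restriction of $g$ to $\T(S)$ is proportional to the one for $\PSL(2,\C)$. That one is a multiple of the Weil--Petersson metric by \cite[\S1.2]{EMRST} and Theorem~\ref{thm:rank1}, whose proof does not use this assertion.
\end{proof}

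\section{Minimal immersions into \texorpdfstring{$\PSL(2,\C)$}{PSL(2,C)}}\label{sec:minimal}

\subsection{Background}
Let $G=\PSL(2,\C)$, with the bi-invariant holomorphic metric $\frac12\tr$. We recall the setting of \cite[\S3]{EMRST}. Let $\sigma\colon\widetilde S\to G$ be an immersion, equivariant under $(\rho_l,\rho_r)\colon\pi_1(S)\to G\times G$. It is \emph{positive} if its first fundamental form $\Is$ is non-degenerate on $\C TS$ and its isotropic lines are $T^{0,1}_{J_1}S$ and $T^{0,1}_{-J_2}S$, for two complex structures $J_1,J_2$ compatible with the orientation. It is \emph{minimal} if $\tr_\Is\II=0$. In that case $\II=\frac12(q_1+\overline{q_2})$, with $q_1$ and $\overline{q_2}$ holomorphic quadratic differentials for $J_1$ and $-J_2$. The Jacobi operator is
\[
\mathsf L=\Delta_\Is-2-2\,{\det}_\Is\II.
\]
Infinitesimal rigidity in \cite{EMRST} is the invertibility of $\mathsf L$; see Appendix B there.

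The space $\mathbb M(S)$ is a quotient of a complex Fr\'echet manifold $\mathrm M^*(S)$ of immersion data satisfying the three conditions in the introduction. We use the following facts from \cite[\S\S3.4, 4.1, 4.2]{EMRST}, the last two of which are due to El Emam--Sagman \cite[\S6]{ES}.
\begin{itemize}[leftmargin=2em]
\item The tensors $\Is$ and $\II$ depend holomorphically on the point of $\mathrm M^*(S)$.
\item The map $\pi=(\pi_1,\pi_2)=([J_1,q_1],[-J_2,\overline{q_2}])$ is a local biholomorphism from $\mathbb M(S)$ to $T^*\T(S)\times T^*\T(\overline S)$.
\item Every $\mathrm{Diff}_0(S)$-invariant holomorphic map from $\mathrm M^*(S)$ to a complex manifold descends to a holomorphic map on $\mathbb M(S)$.
\end{itemize}
The tensors of \cite[\S\S5.4--5.5]{EMRST} are defined by
\begin{equation}\label{eq:theirs}
\I=\pi^*(i,-i),\qquad\J=(\rho_l,\rho_r)^*(-i,i),\qquad\omega_\I=\rho_l^*\omega_G+\rho_r^*\omega_G,
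\end{equation}
together with $\K=\I\J$ and $g=\omega_\I(\cdot,\I\cdot)$.

\subsection{The pencil of a minimal immersion}
Let $\sigma$ be positive and equivariant. The bundle $\sigma^*T^{1,0}G$ descends to a bundle of Lie algebras $\E$ over $S$, with the Levi-Civita connection $D$. The connections $D\pm\ad(\frac12d\sigma)$ are the right- and left-invariant flat connections, with holonomies $\rho_l$ and $\rho_r$.

Write $\frac12d\sigma=\Phi+\Psi$, where $\Phi$ vanishes on $T^{0,1}_{J_1}S$ and $\Psi$ vanishes on $T^{0,1}_{-J_2}S$. Their images are two distinct isotropic lines of $\E$, which consist of nilpotent elements. So there are local $\mathfrak{sl}_2$-frames $(E,H,F)$ in which
\begin{equation}\label{eq:frame}
\Phi=\theta E,\qquad\Psi=\eta F,\qquad D=d+\ad(\varpi H+\beta E+\alpha F).
\end{equation}
The forms $\theta$ and $\eta$ vanish nowhere, and have type $(1,0)$ for $J_1$ and $-J_2$. Hence $\Phi$ and $\Psi$ are Fock fields. The section $H$ is a global unit normal, and $DH=-2\beta E+2\alpha F$. Thus
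\[
\Is=4\theta\eta,\qquad\II=\pm2(\theta\alpha-\eta\beta),
\]
with a sign that is fixed by the choice of normal.

Flatness at $\zeta=\pm1$ gives $F_D+[\Phi\wedge\Psi]=0$ and $d_D\Phi+d_D\Psi=0$. We have
\[
d_D\Phi=(d\theta+2\varpi\wedge\theta)E+\theta\wedge\alpha\,H,\qquad
d_D\Psi=(d\eta-2\varpi\wedge\eta)F+\beta\wedge\eta\,H.
\]
So $d_D\Phi=-d_D\Psi=\theta\wedge\alpha\,H$, and $\theta\wedge\alpha=\eta\wedge\beta$. The last identity shows that the $\theta\eta$-component of $\II$ vanishes exactly when $\theta\wedge\alpha=0$. Therefore \emph{$\sigma$ is minimal if and only if $(\Phi,D,\Psi)$ is a pencil}. In that case
\[
\alpha=k\theta,\qquad\beta=k'\eta,\qquad{\det}_\Is\II=kk',
\]
the differentials $q_1,\overline{q_2}$ are fixed multiples of $\theta\alpha,\eta\beta$, and $\mathcal A=2i\int_S\theta\wedge\eta$ is the complex area.

Conversely, consider a pencil with $L^0_\Phi\cap L^0_\Psi=0$, so that it has the form \eqref{eq:frame}. Suppose that $\theta$ induces the orientation of $S$ and $\eta$ the opposite one. The parallel trivializations of $\nabla_1$ and $\nabla_{-1}$ over $\widetilde S$ differ by an equivariant map $\sigma$ with $d\sigma=2(\Phi+\Psi)$, which is a positive minimal immersion. These conditions on a pencil are open, and they are preserved by $\C^*$, $\iota$ and $\nu$.

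\begin{lem}\label{lem:L}
The pencil of a positive minimal immersion is good. It is rigid if and only if $\mathsf L$ is injective.
\end{lem}

\begin{proof}
It is good by Theorem~\ref{thm:sharp}(1). By \eqref{eq:L1}, $L^1_\Phi$ is spanned by $T^*S\otimes E$ and $\theta H$, and $L^1_\Psi$ by $T^*S\otimes F$ and $\eta H$. So the pencil is transverse.

Let $\phi=uH$ for a function $u$, and write $du=u_1\theta+u_2\eta$. Then
\[
p=u_1\theta H-2u\beta E,\qquad p'=u_2\eta H+2u\alpha F.
\]
We have $d(u_1\theta)=-(\Delta_\Is u)\,\theta\wedge\eta$, and \eqref{eq:flat} gives $d_D(\beta E)=-\alpha\wedge\beta\,H$. Substituting in \eqref{eq:jacobi}, the $E$-components cancel and
\begin{equation}\label{eq:JL}
\mathscr J(uH)=\bigl(d(u_1\theta)+2u\,\alpha\wedge\beta+2u\,\theta\wedge\eta\bigr)H=-(\mathsf Lu)\,\theta\wedge\eta\,H.
\end{equation}
As $H$ spans a complement of $L^0_\Phi\oplus L^0_\Psi$, Lemma~\ref{lem:jacobi} concludes the proof.
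\end{proof}

\subsection{Comparison of the two structures}
A cocycle in $C^1$ determines a first order variation of $(J_1,q_1,-J_2,\overline{q_2})$, and hence a tangent vector to $T^*\T(S)\times T^*\T(\overline S)$. We denote this linear map by $(d\pi_1,d\pi_2)$.

\begin{lem}\label{lem:pi}
The maps $d\pi_1$ and $d\pi_2$ descend to $H^1(C)$. The first vanishes on $\zeta H^1(B)$ and the second on $H^1(B)$.
\end{lem}

\begin{proof}
A cocycle in $\zeta B^1$ has $\dot\Phi=0$ and $\dot D\in\LL^1_\Phi$. Such a $\dot D$ has no $F$-component. So the cocycle changes neither $J_1$ nor the quadratic differential $\theta\alpha$, which is determined by $\Phi$ and the second fundamental form of the line $\C E$. Hence $d\pi_1$ vanishes on it.

Every section of $L^0_\Phi$ equals $\Phi(X)$ for a real vector field $X$. So $C^0$ is spanned by $\Omega^0$, by $\zeta\LL^0_\Psi\subset\zeta B^0$, and by the elements $\zeta^{-1}\Phi(X)+\zeta\Psi(X)$. The coboundaries of the first are infinitesimal gauge transformations, and those of the second lie in $\zeta B^1$. By flatness and Cartan's formula, those of the third are the Lie derivatives of the pencil along the $D$-horizontal lift of $X$. All three kinds are killed by $d\pi_1$. The argument for $d\pi_2$ is symmetric.
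\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank1}]
The first paragraph of the statement follows from Lemma~\ref{lem:L} and the discussion before it.

We have $\E=\C TS\oplus\C$ with the metric $\Is\oplus1$. Locally on $\mathrm M^*(S)$, these bundles are identified with a fixed one by the square root of $\Is_0^{-1}\Is$, where $\Is_0$ is the metric at a base point. The pencil is then a holomorphic expression in $\Is$, $\II$ and their derivatives. We obtain a holomorphic $\mathrm{Diff}_0(S)$-invariant map $\mathrm M^*(S)\to\X_G(S)$, which descends to $\mathbb M(S)$.

By Lemma~\ref{lem:pi}, the isomorphism $d\pi$ factors through the differential of this map. Both spaces have dimension $6|\chi(S)|$, so the map is a local biholomorphism.

It remains to check \eqref{eq:theirs}. The formula for $\I$ follows from Lemma~\ref{lem:pi} and \eqref{eq:IJK}. The kernel of $d\rho_r=\ev_{-1}$ is $\{y=x\}$, on which $\J=-i$. The kernel of $d\rho_l=\ev_1$ is $\{y=-x\}$, on which $\J=i$. Finally, $\omega(1)+\omega(-1)=2\omega_0=\omega_\I$.
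\end{proof}

\section{The signature of Donaldson's metric}\label{sec:signature}

View $\mathbb H^3$ in $G=\PSL(2,\C)$ as the totally geodesic submanifold of positive Hermitian matrices, and let $\sigma$ be an equivariant minimal immersion into $\mathbb H^3$. Then $i\,\sigma^*T\mathbb H^3$ is a $D$-parallel compact real form of $\E$, and the pencil is unitary. In a frame with $F=E^*$ we have
\[
\eta=\bar\theta,\qquad k'=-\bar k,\qquad\mathsf L=\Delta_\Is-2+2|k|^2,\qquad K_\Is=-1-|k|^2.
\]
The Morse index $m$ is the number of positive eigenvalues of $\mathsf L$.

On $\mathcal H^*(S)$, the implicit function theorem applied to the Gauss equation shows that $\pi_1$ is a local diffeomorphism to $T^*\T(S)$ \cite{Uhl,Tau}. By Lemmas~\ref{lem:L} and \ref{lem:pi} and a dimension count, $\mathcal H^*(S)\to\X^\nu$ is therefore a local diffeomorphism. The pulled-back pseudo-hyperK\"ahler structure extends Donaldson's, by Theorem~\ref{thm:rank1} and \cite[Theorem 1.1]{EMRST}. We now compute its signature.

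\subsection{The vertical directions}
Fix a point of $\mathcal H^*(S)$. We write quadratic differentials as $w\theta^2$, with pointwise norm $|w|$. From now on, $L^2$ norms and products are taken with respect to the area form $2i\theta\wedge\bar\theta$ of $\Is$. Let $Q$ be the space of holomorphic quadratic differentials, of dimension $n=\frac32|\chi(S)|$. For $w\in Q$ and $u\in C^\infty(S,\C)$, set
\begin{align*}
M(w,u)&=\|w+2ku\|^2-4\|u\|^2-2\|\nabla u\|^2\\
&=\|w\|^2+4\operatorname{Re}(\bar kw,u)+2(\mathsf Lu,u).
\end{align*}
Let $u_w$ be the solution of $\mathsf Lu_w=-\bar kw$.

\begin{lem}\label{lem:vertical}
Put $u=u_w$. The element $x_w=\zeta^{-1}a+b$, with
\[
a=-2u\theta E,\qquad b=u_2\bar\theta H+(w+2ku)\theta F,
\]
is a cocycle in $B^1$. It fixes $J_1$ and varies $\theta\alpha$ by $w\theta^2$. Moreover $\epsilon(x_w,x_{w'})=0$ for all $w,w'\in Q$, and
\begin{equation}\label{eq:vertical}
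\mathsf h(x_w,x_w)=2M(w,u_w)=2\|w\|^2-4(\mathsf L^{-1}\bar kw,\bar kw).
\end{equation}
\end{lem}

\begin{proof}
With $\phi=uH$, we have $a=[\Phi,\phi]$ and $b=p'+w\theta F$. Hence
\[
d_Da+[\Phi\wedge b]=-[\Phi\wedge p]+[\theta E\wedge w\theta F]=0.
\]
Since $w\theta^2$ is holomorphic, $d_D(w\theta F)=\beta\wedge w\theta\,H=\bar kw\,\theta\wedge\bar\theta\,H$. By \eqref{eq:jacobi} and \eqref{eq:JL},
\[
d_Db+[\Psi\wedge a]=-\mathscr J\phi+d_D(w\theta F)=(\mathsf Lu+\bar kw)\,\theta\wedge\bar\theta\,H=0.
\]
So $x_w$ is a cocycle. It gives $\dot\theta=-2u\theta$ and $\dot\alpha=(w+2ku)\theta$, which proves the second assertion.

The form $a$ pairs only with the $F$-component of $b$, and both are multiples of $\theta$. This gives $\epsilon(x_w,x_{w'})=0$. Finally, \eqref{eq:vertical} follows from \eqref{eq:h}, using $\tr H^2=2$ and $\|u_2\|=\|\nabla u\|$.
\end{proof}

\begin{lem}\label{lem:M}
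The Hermitian form $M$ is non-degenerate, and its maximal positive subspaces have dimension $n$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $Q$, and let $r=(1-\Pi)(ku)$. Then
\[
M(w,u)=\|w+2\Pi(ku)\|^2+\bigl(4\|r\|^2-4\|u\|^2-2\|\nabla u\|^2\bigr).
\]
It suffices to prove that the bracket is negative for $u\neq0$. We use H\"ormander's $L^2$ method.

Since $r\perp Q$, we have $r=\bar\partial^*\psi$ for a $\mathcal K^2$-valued $(0,1)$-form $\psi$. With $\theta$ of unit length, the Bochner--Kodaira inequality reads
\[
\|\bar\partial^*\psi\|^2\geq2\int_S|K_\Is|\,|\psi|^2.
\]
As $k\theta^2$ is holomorphic, $|\bar\partial r|=|k||u_2|$. Applying Cauchy--Schwarz to $\|r\|^2=(\bar\partial r,\psi)$, we obtain
\[
\|r\|^2\leq\int_S\frac{|k|^2|u_2|^2}{2(1+|k|^2)}\leq\frac12\|\nabla u\|^2.
\]
So the bracket is at most $-4\|u\|^2$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:signature}]
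Completing the square in the other variable gives
\[
M(w,u_w+u)=M(w,u_w)+2(\mathsf Lu,u).
\]
The last term has $m$ positive directions. By Lemma~\ref{lem:M}, the form $w\mapsto\mathsf h(x_w,x_w)$ is non-degenerate, of signature $(n-m,m)$. So the classes $x_w$ form an $n$-dimensional subspace $W\subset H^1(B)$ with that signature.

We have $\mathsf h(x,jx')=4i\epsilon(x,x')$, so $jW$ is $\mathsf h$-orthogonal to $W$. We also have $\mathsf h(jx,jx)=\mathsf h(x,x)$. As $\dim H^1(B)=2n$, we get $H^1(B)=W\oplus jW$, and $\mathsf h$ has signature $(2n-2m,2m)$. The real signature of $g$ is thus $(4n-4m,4m)$, as claimed.

Finally, the circle action $q_1\mapsto e^{it}q_1$ is defined on all of $\mathcal H(S)$. On $\mathcal H^*(S)$ its generator is $x_{ik}+\zeta jx_{ik}$, since the two vectors have the same image under $d\pi_1$. At a strictly stable point, let $\lambda_1>0$ be the lowest eigenvalue of $-\mathsf L$, with positive eigenfunction $\varphi$ of norm one. By \eqref{eq:vertical}, the squared length of the generator is at least
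\[
4\lambda_1^{-1}(|k|^2,\varphi)^2.
\]
At a boundary point of the strictly stable locus we have $\lambda_1=0$, which forces $k\not\equiv0$, and hence $(|k|^2,\varphi)>0$. So the length of the generator tends to infinity there.
\end{proof}

\appendix
\section{Existence of good values}\label{app:good}

We prove Theorem~\ref{thm:sharp}(1). In types $A$, $B$, $C$ and $G_2$, the Lie algebra has a representation $V$, of dimension $d$, on which the regular nilpotent elements act with a single Jordan block. These are the standard representations and the $7$-dimensional representation of $G_2$. The idea is that, for small $\zeta$ and at a small scale, $\nabla_\zeta$ is close to an oper. We can then adapt the classical Wronskian proof that opers are irreducible.

Let $Z$ be the center of the universal cover $\widetilde G$, and let $S'\to S$ be the cover defined by the kernel of $\pi_1(S)\to H_1(S;\Z/|Z|)$. Its degree is a multiple of $|Z|$, so $P$ lifts to $\widetilde G$ over $S'$. Let $\mathcal V\to S'$ be the bundle associated with $V$.

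\begin{prop}\label{prop:irreducible}
For every pencil and all small $\zeta>0$, the flat bundle $(\mathcal V,\nabla_\zeta)$ is irreducible.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $\rho$ be the holonomy on $S$ for such a $\zeta$. If $\rho$ took values in a proper parabolic subgroup, it would preserve the proper subspace of $V$ annihilated by the nilradical.

Suppose that $t\in G$ centralizes $\rho$. The commutator of a lift $\tilde t\in\widetilde G$ with lifts of the values of $\rho$ is a homomorphism $\pi_1(S)\to Z$, which is trivial on $\pi_1(S')$. By Schur's lemma, $\tilde t$ acts on $V$ as a scalar, so $t=1$. Hence $\zeta$ is a good value.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irreducible}]
\emph{Step 1: rescaling.} For non-zero tangent vectors $v,v'$, the endomorphism $\Phi(v')$ is a polynomial in $\Phi(v)$, with zero constant term and non-zero linear term. So $\mathcal V_j=\ker\Phi(v)^j$ is independent of $v$. Choose a smooth splitting with $\mathcal V_j=\mathcal M_1\oplus\dots\oplus\mathcal M_j$, and a connection $D_0$ that preserves it.

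Let $\Phi_1$ be the part of $\Phi$ that maps each $\mathcal M_{j+1}$ to $\mathcal M_j$. There is a complex structure on $S'$ for which $\Phi_1$ gives complex-linear isomorphisms $TS'\to\Hom(\mathcal M_{j+1},\mathcal M_j)$ for all $j$. We orient $S'$ by this complex structure. Since $\deg\mathcal V=0$, for $0<l<d$ we get
\begin{equation}\label{eq:degree}
\deg\mathcal V_l=\tfrac12\,l(d-l)\chi(S')<0.
\end{equation}

Write $\zeta=\delta^{d+1}$, and apply the gauge transformation that multiplies $\mathcal M_j$ by $\delta^{-j}$. It multiplies $\Hom(\mathcal M_{j+r},\mathcal M_j)$ by $\delta^r$, where $|r|\leq d-1$. So the connection becomes
\begin{equation}\label{eq:rescaled}
D_0+\delta^{-d}\bigl(\Phi_1+O(\delta)\bigr),
\end{equation}
uniformly on $S'$.

Suppose that, along a sequence $\delta_n\to0$, this connection preserves a subbundle $W_n$ of rank $l$, with $0<l<d$. Let $w_n$ be the determinant of the projection $W_n\to\mathcal M_1\oplus\dots\oplus\mathcal M_l$. Since $W_n$ is flat, \eqref{eq:degree} shows that $w_n$ is a section of a line bundle of negative degree.

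\emph{Step 2: local limits.} Fix a conformal metric on $S'$, and let $p_n\to p$ be a convergent sequence of points. Near $p$, choose a holomorphic coordinate $z$ that is isometric at $p$. Choose frames of the $\mathcal M_j$ in which $\Phi_1=e_0\,dz$, with $e_0$ the standard Jordan block.

In the coordinate $(z-z(p_n))/\delta_n^d$, which we again call $z$, the connections \eqref{eq:rescaled} converge locally uniformly on $\C$ to $d+e_0\,dz$. The parallel sections of the limit are the vectors $(R,-R',R'',\dots)$, with $R$ a polynomial of degree less than $d$.

Take parallel frames of $W_n$ that are orthonormal at $p_n$. Integrating along rays, we see that a subsequence converges locally uniformly to $l$ independent parallel sections of the limit. In these frames, $w_n$ converges locally uniformly, up to sign, to the Wronskian of $l$ independent polynomials. This is a non-zero polynomial $w_\infty$.

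\emph{Step 3: counting zeros.} Partition the zero set of $w_n$ into \emph{clusters}, namely the classes of the equivalence relation generated by being at distance less than $\delta_n^d$. The clusters are open and closed in the zero set, so there are finitely many. Each has an index, the winding number of $w_n$ along the boundary of a small neighborhood, and the indices add up to the degree. Hence some cluster $Y_n$ has negative index.

Pass to a subsequence and apply Step 2 at points $p_n\in Y_n$. Choose disjoint discs of radius less than $1/4$ around the roots of $w_\infty$, and $r_0>2$ such that they all lie in $\{|z|<r_0-2\}$. For large $n$, all zeros of $w_n$ in $\{|z|\leq r_0\}$ lie in these discs. Moreover, the winding number of $w_n$ around each disc is the multiplicity of the root, which is positive.

The cluster $Y_n$ contains $0$ and cannot cross the annulus $\{r_0-2\leq|z|\leq r_0\}$, which has no zeros. Also, any two zeros in the same disc belong to the same cluster. So $Y_n$ is the set of all zeros in a non-empty subfamily of the discs. Its index is therefore positive, a contradiction.
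\end{proof}

\end{document}
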